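\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Harnack Inequality for Parabolic Systems in a Convex Set without Two-Dimensional Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a weak Harnack inequality for the distance from a solution of a strongly coupled quasilinear parabolic system to the boundary of an invariant convex set. The constant is independent of the solution, even though solutions may become singular. The boundary may be arbitrarily rough, provided that it has no two-dimensional face. It follows that a system whose invariant set can be contracted to a point through invariant sets of this kind has global smooth solutions in every dimension. Both conclusions can fail when there is a two-dimensional face. For a general convex set we prove a lower bound outside a small exceptional set.
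\end{abstract}

\section*{Introduction}

This paper turns the strong maximum principle for parabolic systems into an a priori estimate, and uses that estimate to prove regularity. Let $\Omega=X\times(0,T]$, where $X\subseteq\R^n$ is a domain, and write $z=(x,t)$. Let $K\subsetneq\R^k$ be closed and convex with nonempty interior, and let $d(y)$ be the distance from $y$ to $\partial K$. We study the system
\begin{equation}\label{sys}
u_t=D(z,u)Lu+\sum_iM_i(z,u)u_{x_i}+\phi(z,u),\qquad Lu=\sum_{i,j}a_{ij}(z)u_{x_ix_j},
\end{equation}
in which $D$ and the $M_i$ are $k\times k$ matrices and $a=\{a_{ij}\}$ is a symmetric $n\times n$ matrix.

Fix $\Lambda\ge1$ and $0<\alpha<1$. On $\Omega\times K$ the coefficients are assumed to be bounded, Lipschitz in $u$, and $\alpha$-H\"older in $z$ for the parabolic distance, all with constant $\Lambda$. We also assume $\xi\cdot a\xi\ge|\xi|^2/\Lambda$ and $\eta\cdot D\eta\ge|\eta|^2/\Lambda$. The matrix $D$ need not be symmetric. A \emph{solution} is a map $u:\Omega\to K$ with $|u|\le\Lambda$ and $u_t,\nabla^2u\in L^2_{\rm loc}(X\times(0,T))$ which satisfies (\ref{sys}) almost everywhere. This includes bounded classical solutions which break down at time $T$.

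We call $K$ \emph{compatible} with (\ref{sys}) if the following holds for every $z$ and every $v\in\partial K$ at which there is only one supporting hyperplane: the inward normal $\nu$ is a left eigenvector of $D(z,v)$ and of each $M_i(z,v)$, and $\nu\cdot\phi(z,v)\ge0$. If only the condition on $D$ is required, we call $K$ \emph{compatible with $D$}.

Let $A^-,A^+\subset\Omega$ be compact, with every point of $A^-$ strictly earlier than every point of $A^+$. The constants in our estimates depend only on $n,k,\Lambda,\alpha$ and on the sets and parameters named in their statements. They are obtained by compactness and are not explicit.

Our first result holds for every compatible $K$. For each $\kappa>0$ there is $c>0$ such that, for all solutions and all $h>0$,
\begin{equation}\label{general}
\bigl|\{z\in A^-:d(u(z))\ge h\}\bigr|\ge\kappa\implies d(u)\ge ch\ \text{ a.e. in }A^+\setminus E.
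\end{equation}
Here $E$ is empty if $n\le2$. If $n\ge3$, it is a finite union of parabolic balls, depending on $u$ and $h$, whose radii satisfy $\sum\rho_i^{n-2}\le\kappa$.

Our main result removes $E$ under the condition that
\begin{equation}\label{face}
\partial K\text{ contains no two-dimensional convex set.}
\end{equation}
Every convex set in the plane and every strictly convex set satisfies (\ref{face}). If $K$ is compatible and satisfies (\ref{face}), then there are $\gamma,C>0$ such that all solutions obey {\bf the weak Harnack inequality}
\begin{equation}\label{harnack}
\Bigl(\int_{A^-}d(u)^\gamma\Bigr)^{1/\gamma}\le C\operatorname*{ess\,inf}_{A^+}d(u).
\end{equation}
Moreover, solutions are uniformly regular wherever they come near $\partial K$:
\begin{equation}\label{collar}
|u_t|+|\nabla u|+|\nabla^2u|\le C\quad\text{a.e. in }A^+\cap\{d(u)\le1/C\}.
\end{equation}

Next, suppose that $K$ is compact and that there are compact convex sets $K_s\subseteq K$, $0\le s\le1$, continuous in the Hausdorff metric, with $K_1=K$ and $K_0$ a point. Suppose that each $K_s$ with $s>0$ has interior, satisfies (\ref{face}), and is compatible with $D$. Then every solution is classical, and for some $\beta>0$ we have {\bf the regularity estimate}
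\begin{equation}\label{regularity}
\|u\|_{C^{2+\beta}(A)}\le C\quad\text{for each compact }A\subset\Omega,
\end{equation}
where $C^{2+\beta}$ is the parabolic H\"older space. If in addition $K$ is compatible with (\ref{sys}) and the coefficients are smooth functions of $u\in\R^k$ alone, then every $u_0:\R^n\to K$ with bounded derivatives of all orders has a smooth $K$-valued solution for all $t>0$. The $K_s$ may, for example, be the balls of any norm on $\R^2$ or of any strictly convex norm on $\R^k$.

Condition (\ref{face}) is sharp. Let $n\ge3$, let $0$ be interior to $K$, and suppose that $\partial K$ contains a two-dimensional disc and is smooth near its center. We construct smooth, uniformly positive definite matrices $D_0(y),D_1(y)$, and bounded smooth solutions $u^j:\R^n\times[-1,0)\to\operatorname{int}K$ of $u_t=D_j(u)\Delta u$, whose initial data have bounded derivatives of all orders, such that
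\begin{gather}
\text{every $sK$, $s>0$, is compatible with $D_0$, but $u^0(0,t)$ has no limit as $t\uparrow0$;}\label{ex0}\\
\text{$K$ is compatible with $D_1$ and $\inf_x d(u^1(x,-1))>0$, but $d(u^1(0,t))\to0$ as $t\uparrow0$.}\label{ex1}
\end{gather}
For $k=3$ the smoothness near the disc is automatic. Thus, when $n\ge3$, \emph{a convex set in $\R^3$ has the property (\ref{harnack}) for all compatible systems if and only if it satisfies (\ref{face})}. The same is true of smooth convex sets in any $\R^k$.

The strong maximum principle in a convex set was proved in 1975 by H.~Weinberger \cite{We}, for $D=I$ and under a condition on $\partial K$. In 1977 K.~Chueh, C.~Conley and J.~Smoller \cite{CCS} identified the eigenvector conditions for invariance; see also \cite{KM}. X.~Wang \cite{XW} proved the strong maximum principle for (\ref{sys}) when $\partial K$ is $C^2$, and L.~C.~Evans \cite{Ev} did so for all convex sets, without assuming continuity in $z$. Their proofs use a scalar inequality for $d(u)$ whose coefficients contain $|\nabla^2u|$. They therefore give no information near a singularity, and singularities do occur: see \cite{SJ} for systems in divergence form and Lemma \ref{spiral} for (\ref{sys}). Harnack inequalities are known for weakly coupled cooperative systems \cite{FP}. The results closest to (\ref{regularity}) are those of M.~Wiegner \cite{Wi} and their extensions \cite{LN,Tr}. These concern systems in divergence form in which a smooth convex function of $u$ satisfies a scalar parabolic relation. In (\ref{harnack}) and (\ref{collar}) the structure is imposed only on a single rough hypersurface.

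We begin with Evans's viscosity inequality and combine it with partial regularity, proved by the usual blow-up method (cf.\ \cite{GG,GS}). This gives (\ref{general}). The main step is to show that, under (\ref{face}), a solution which is close to $\partial K$ on average in a small cylinder is regular in a larger cylinder. The scalar Harnack inequality then carries smallness of $d(u)$ from one scale to the next.

\section{Proof of (\ref{general})}

Translating $K$ and enlarging $\Lambda$, we assume that $0$ is interior to $K$.

\begin{defn}
Let $K^\circ=\{p:p\cdot y\le1\text{ for all }y\in K\}$, a compact convex set. The \emph{gauge} of $K$ is $g(y)=\max_{p\in K^\circ}p\cdot y$. We put $\delta=1-g$.
\end{defn}

On $K$ we have $0\le\delta\le1$, and $\partial K=\{\delta=0\}$. Concavity of $d$ on $K$ gives $d\ge d(0)\delta$. If $\frac12\le g(y)\le1$, then $d(y)\le|y-y/g(y)|\le2|y|\delta(y)$. Hence $d$ and $\delta$ are comparable on $K\cap\{|y|\le\Lambda\}$, and we work with $\delta$.

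\begin{defn}
Let $Q_r(z)=B_r(x)\times(t-r^2,t]$ and $Q_r=Q_r(0)$. We write
\[
u_{z,r}(x',t')=u(x+rx',t+r^2t'),\qquad
\E(u;z,r)^2=\min_{y\in\R^k}\frac1{|Q_r|}\int_{Q_r(z)}|u-y|^2.
\]
A system is \emph{frozen} if it has the form $u_t=D(u)Lu$ with $a$ constant.
\end{defn}

For $r\le1$ the map $u_{z,r}$ solves a system with the same $\Lambda,\alpha$ and the same compatible sets. A frozen system is unchanged by rescaling, for every $r>0$.

\begin{lem}\label{normal}
Let $K$ be compatible, let $g(y)>0$, and put $v=y/g(y)$. There is $p\in K^\circ$ with $p\cdot y=g(y)$ such that, for every $z$,
\[
p^TD(z,v)=\mu p^T,\qquad p^TM_i(z,v)=\lambda_ip^T,\qquad p\cdot\phi(z,v)\le0
\]
with some $\mu\in[1/\Lambda,\Lambda]$ and $\lambda_i\in[-\Lambda,\Lambda]$.
\end{lem}

\begin{proof}
Choose $y_j\to y$ at which $g$ is differentiable, and let $p_j=\nabla g(y_j)\in K^\circ$. The only supporting hyperplane at $y_j/g(y_j)$ is $\{y':p_j\cdot y'=1\}$, so compatibility applies there with $\nu=-p_j/|p_j|$. Any limit point of the $p_j$ has the stated properties.
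\end{proof}

Let $\mathcal P(H)=\max\{-\operatorname{tr}(AH):\Lambda^{-2}I\le A\le\Lambda^2I\}$. The next lemma is the argument of \cite{Ev}, with the gauge in place of the distance.

\begin{lem}\label{visc}
Let $K$ be compatible, and let $u$ be a classical solution in a cylinder, with $|\nabla u|+|\nabla^2u|\le N$. Then $f=\delta(u)$ satisfies
\begin{equation}\label{scalar}
f_t+\mathcal P(\nabla^2f)+\Gamma|\nabla f|+\Gamma f\ge0
\end{equation}
in the viscosity sense, where $\Gamma=C(1+N)$.
\end{lem}

\begin{proof}
Fix $z$. If $g(u(z))\ge\frac12$, apply Lemma \ref{normal} to $y=u(z)$ and put $\ell=1-p\cdot u$. Then $\ell\ge f$, with equality at $z$, and $|u(z)-v|\le2\Lambda\ell(z)$. Replacing $u(z)$ by $v$ in the coefficients of (\ref{sys}) gives
\[
\ell_t-\mu L\ell-\sum_i\lambda_i\ell_{x_i}\ge-C(1+N)\ell\quad\text{at }z.
\]
If $g(u(z))<\frac12$, take any maximizing $p$. Then $\ell(z)>\frac12$, so the same inequality holds with $\mu=1$ and $\lambda_i=0$. A test function touching $f$ from below at $z$ also touches $\ell$ from below, and (\ref{scalar}) follows.
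\end{proof}

We use the Krylov--Safonov inequality in the following form. It follows from \cite{LW}, or from \cite[Theorem 3.1]{KST}, by multiplying by $e^{\Gamma t}$, scaling and chaining.

\begin{thm}\label{KS}
Let $f\ge0$ be a continuous viscosity solution of (\ref{scalar}) in a cylinder $Q=Q_r(z)$. If $S^-,S^+\subset Q$ are compact and $S^-$ is strictly earlier than $S^+$, then $\|f\|_{L^\gamma(S^-)}\le C\inf_{S^+}f$. Here $\gamma\in(0,1]$ and $C$ depend only on $n,\Lambda,\Gamma,Q,S^\pm$.
\end{thm}

The next three lemmas do not require compatibility.

\begin{lem}\label{compact}
Given a sequence of systems and solutions with the same $K,\Lambda,\alpha$, there is a subsequence along which the coefficients converge locally uniformly and the solutions converge, in $L^2$ on compact subsets of $\Omega$, to a solution of the limit system. Compatibility passes to the limit. A limit of rescalings with $r\to0$ solves a frozen system.
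\end{lem}

\begin{proof}
Let $\tilde D,\tilde M_i$ be measurable functions of $z$ with the bounds and positivity assumed above. Every $W^{2,1}_{2,\rm loc}$ solution of $w_t=\tilde DLw+\sum\tilde M_iw_{x_i}+F$ satisfies
\begin{equation}\label{energy}
\|w\|_{W^{2,1}_2(Q_{1/2})}\le C\bigl(\|w\|_{L^2(Q_1)}+\|F\|_{L^2(Q_1)}\bigr).
\end{equation}
To see this, suppose first that $a$ is constant, $\tilde M_i=0$, and $w$ vanishes near the parabolic boundary. Multiply by $-Lw$ and integrate up to any time $t<0$. The time derivative contributes $\frac12\int\sum a_{ij}w_{x_i}\cdot w_{x_j}\,dx\ge0$, so $\|Lw\|_2\le\Lambda\|F\|_2$. This bounds $\nabla^2w$ and then $w_t$. The general case follows in the standard way by freezing $a$ on small cylinders, cutting off, and interpolating the first-order terms.

Now apply (\ref{energy}) and the theorems of Rellich and Arzel\`a--Ascoli. The coefficients, evaluated along the solutions, converge boundedly almost everywhere, and the derivatives converge weakly. So the equation passes to the limit. The last two assertions are immediate.
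\end{proof}

\begin{lem}\label{small}
There are $\eps_0,r_0,\beta,C>0$ such that, if $r\le r_0$, $\overline{Q_r(z)}\subset\Omega$ and $\E(u;z,r)<\eps_0$, then $\|u_{z,r}\|_{C^{2+\beta}(Q_{1/2})}\le C$.
\end{lem}

\begin{proof}
Put $e(z,r)=\E(u;z,r)+r$. We claim that there are $\theta\in(0,\frac14)$ and $\eps_1>0$ such that $e(z,r)\le\eps_1$ implies $e(z,\theta r)\le\frac12e(z,r)$.

Suppose that, for a given $\theta$, this fails along a sequence with $e_j=e(z_j,r_j)\to0$. Subtract from each rescaled solution its mean over $Q_1$, and divide by $e_j$. The resulting maps $w_j$ are bounded in $L^2(Q_1)$. They solve linear systems as in (\ref{energy}), with $|\tilde M_i|\le\Lambda r_j$ and $|F|\le\Lambda r_j^2/e_j\le\Lambda r_j$. Along a subsequence, the leading coefficients converge in measure to constants. By (\ref{energy}) we may assume $w_j\to w$ in $L^2(Q_{1/2})$, where $w$ solves a strongly parabolic system with constant coefficients. Thus $\E(w;0,\theta)\le C_1\theta$, with $C_1$ independent of $\theta$. This is a contradiction if $(C_1+1)\theta<\frac12$, and the claim follows.

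If $\eps_0$ and $r_0$ are small, then $e(z',r/4)\le\eps_1$ for all $z'\in Q_{3r/4}(z)$. Iteration and Campanato's criterion bound a H\"older norm of $u_{z,r}$ on $Q_{2/3}$. So $u_{z,r}$ solves a linear strongly parabolic system with H\"older coefficients and right side. The interior Schauder theorem for such systems \cite{LSU,Sc} gives the conclusion.
\end{proof}

Call $z$ \emph{regular} if the hypothesis of Lemma \ref{small} holds for some $r$, and \emph{singular} otherwise. The set $\Reg$ of regular points is relatively open in $\Omega$. If $z\in\Reg$ and $t<T$, the lemma also applies at slightly later points with the same $r$. Hence $u$ is locally $C^{2+\beta}$ on $\Reg$. For the same reason, if $u_j\to u$ as in Lemma \ref{compact}, then
\begin{equation}\label{stable}
\text{the $u_j$ with $j$ large are bounded in $C^{2+\beta}$ near each compact subset of $\Reg$.}
\end{equation}

\begin{lem}\label{singular}
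\emph{(i)} The singular set is empty if $n\le2$, and has zero $(n-2)$-dimensional parabolic Hausdorff measure if $n\ge3$. Every time slice $\Reg_t$ is connected and dense in $X$.

\emph{(ii)} Let $Z$ be a relatively closed subset of $\Reg$ which contains some $Q_r(z)$ for each $z\in Z$. If $Z$ contains a point at time $t_0$, then it contains all regular points with $t\le t_0$.
\end{lem}

\begin{proof}
By (\ref{energy}) and the Gagliardo--Nirenberg inequality $\|\nabla u\|_4^2\le C\|u\|_\infty\|u\|_{H^2}$ on balls, $F=|\nabla u|^4+|u_t|^2$ is integrable on compact subsets of $\Omega$. Put $J(r)=r^{2-n}\int_{Q_r(z)}F$. The inequalities of Poincar\'e and H\"older give $\E(u;z,r)^2\le C(J^{1/2}+J)$. At a singular point, therefore, $J(r)\ge c$ for all small $r$. This is impossible if $n\le2$. If $n\ge3$, the Vitali covering argument gives the asserted measure. The singular part of each slice is then a relatively closed set of zero $(n-2)$-dimensional measure, which cannot disconnect $X$.

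In (ii), the slice $Z_t$ is open and closed in $\Reg_t$, so it is empty or equal to $\Reg_t$. The set of times at which it is nonempty contains a left neighborhood of each of its points. It is also closed in $(0,T]$, because $\Reg$ is open and meets every slice. Hence it contains $(0,t_0]$.
\end{proof}

\begin{proof}[Proof of (\ref{general})]
Suppose that for some $\kappa$ the statement, with $\delta$ in place of $d$, fails for $u_j$, $h_j$ and $c=1/j$. We may assume $u_j\to u$. Let $\Reg$ be the regular set of $u$, and put $f_j=\min(\delta(u_j)/h_j,1)$. By (\ref{stable}) and Lemma \ref{visc}, in each cylinder with closure in $\Reg$ the $f_j$ eventually satisfy (\ref{scalar}), with $\Gamma$ independent of $j$.

Cover $A^-$, except for a set of measure $\kappa/2$, by finitely many compact sets, each contained in such a cylinder and strictly earlier than its top. These cylinders can be taken earlier than $A^+$. Along a subsequence, $\{f_j=1\}$ has measure bounded below in one of the compact sets. By Theorem \ref{KS}, the lower semicontinuous function
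\[
f(z)=\liminf_{j\to\infty,\ z'\to z}f_j(z'),\qquad z\in\Reg,
\]
formed along this subsequence, is positive at some point earlier than $A^+$.

If $f(z)=0$, Theorem \ref{KS} shows that a further subsequence tends to zero locally in measure in the interior of some $Q_r(z)$. So $f=0$ on $Q_r(z)$. Lemma \ref{singular}(ii) now shows that $f>0$ on $A^+\cap\Reg$.

By Lemma \ref{singular}(i), the compact set $A^+\setminus\Reg$ lies in an open set $E$ of the required form. Since $f$ has a positive lower bound on the compact set $A^+\setminus E$, the $f_j$ with $j$ large have a common positive lower bound there. This is a contradiction.
\end{proof}

\section{Proof of (\ref{harnack}) and (\ref{collar})}

In this section $K$ is compatible. We first describe how a solution of a frozen system can lie in $\partial K$. The statement is in the spirit of Hamilton's strong maximum principle for nonnegative tensors \cite{Ha}. Put
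\[
P(z)=\{p\in K^\circ:p\cdot u(z)=1\}.
\]
This compact convex set is nonempty exactly when $u(z)\in\partial K$.

\begin{lem}\label{dual}
Let $u$ be a $C^{2,1}$ solution of a frozen system in a cylinder, with $\nabla^2u$ bounded. Then $P(x,t)=P(t)$ is independent of $x$. There is $C_0$, depending on $\sup|\nabla^2u|$, such that for $t<t'$ each point of $P(t')$ is within $C_0(t'-t)$ of a point of $P(t)$.
\end{lem}

\begin{proof}
Fix a unit vector $e\in\R^k$, and put $\sigma(z)=\max_{p\in P(z)}p\cdot e$, with $\sigma=-\infty$ where $P$ is empty. This function is upper semicontinuous. Its finite values are bounded in modulus by $\varrho=\max_{K^\circ}|p|$. We claim that, if $\psi$ is smooth and $\sigma-\psi$ attains a finite maximum over some $Q_r(\hat z)$ at $\hat z$, then
\begin{equation}\label{jet}
\nabla\psi(\hat z)=0,\qquad\psi_t(\hat z)\le C_0+\Lambda|L\psi(\hat z)|.
\end{equation}

We may assume that the maximum is strict and equal to zero. Take any $\xi\in\R^n$, put $\theta(x)=1+\xi\cdot(x-\hat x)$, and decrease $r$ so that $\theta\ge\frac12$. Let $(z_\eps,p_\eps)$ maximize
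\[
G(z,p)=\frac{p\cdot u(z)-1}{\eps}+\theta(x)\bigl(p\cdot e-\psi(z)\bigr)
\]
over $\overline{Q_r(\hat z)}\times K^\circ$. The maximum is nonnegative and the first term is nonpositive. Thus any limit point $(z,p)$ as $\eps\to0$ satisfies $p\in P(z)$ and $p\cdot e\ge\psi(z)$. It follows that $z_\eps\to\hat z$.

Put $y_\eps=u(z_\eps)+\eps\theta(x_\eps)e$. Maximizing $G(z_\eps,\cdot)$ means maximizing $p\cdot y_\eps$, and
\[
\eps\theta(x_\eps)\psi(z_\eps)\le g(y_\eps)-1\le\eps\theta(x_\eps)\varrho.
\]
So $|g(y_\eps)-1|\le2\varrho\eps$ for small $\eps$, and $v_\eps=y_\eps/g(y_\eps)$ satisfies $|u(z_\eps)-v_\eps|\le C\eps$. We may take $p_\eps$ to be the vector given by Lemma \ref{normal} for $y_\eps$, with eigenvalue $\mu_\eps$. At $z_\eps$ we then have
\[
p_\eps\cdot(u_t-\mu_\eps Lu)=p_\eps\cdot\bigl(D(u)-D(v_\eps)\bigr)Lu\le C_0\eps,
\]
where $C_0$ is independent of $e$, $\psi$ and $\xi$. Also $G_t-\mu_\eps LG\ge0$ at the maximum. Letting $\eps\to0$ along a subsequence gives
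\[
\psi_t-\mu L\psi-2\mu\,\xi\cdot a\nabla\psi\le C_0\quad\text{at }\hat z
\]
for some $\mu\in[1/\Lambda,\Lambda]$. Taking $\xi=-s\nabla\psi(\hat z)$ with $s\to\infty$ shows that $\nabla\psi(\hat z)=0$, and (\ref{jet}) follows.

Now suppose that $\sigma(x_1,t_1)$ is finite and $x_1\in B_\rho(x_2)$, where the closure of this ball lies in the base of the cylinder. Put $\chi(x)=(\rho^2-|x-x_2|^2)^{-1}$. For small $\eta>0$, the function $\sigma-\eta\chi-(t-t_1)^2/\eta$, restricted to $x\in B_\rho(x_2)$, attains its maximum at a point $(x_\eta,t_\eta)$, and $t_\eta\to t_1$ as $\eta\to0$. By (\ref{jet}), $x_\eta=x_2$. Hence $\sigma(x_2,t_\eta)\ge\sigma(x_1,t_1)-\eta\chi(x_1)$, and so $\sigma(x_2,t_1)\ge\sigma(x_1,t_1)$. For nearby points the roles of $x_1$ and $x_2$ can be exchanged. Thus $\sigma$ depends only on $t$.

Finally, suppose that $\sigma(t')>\sigma(t)+C'(t'-t)$ for some $t<t'$ and $C'>C_0$. Then $\sigma(s)-C's$ attains its maximum over $[t,t']$ at some $s>t$, which contradicts (\ref{jet}). So $\sigma(t')\le\sigma(t)+C_0(t'-t)$ for every $e$. This inequality between support functions is the second assertion.
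\end{proof}

The following theorem is the main step, and the only place where (\ref{face}) enters directly.

\begin{thm}\label{key}
Assume (\ref{face}). There are $\eta,r_1\in(0,1)$ and $N$ such that, if $r\le r_1$, $\overline{Q_{8r}(z)}\subset\Omega$, and the mean of $\delta(u)$ over $Q_r(z)$ is at most $\eta$, then $\|u_{z,r}\|_{C^{2+\beta}(Q_4)}\le N$.
\end{thm}

\begin{proof}
Suppose that the statement fails for $\eta=r_1=1/j$ and $N=j$. A subsequence of the rescaled counterexamples converges to a solution $u$ of a compatible frozen system in $Q_8$, with $\delta(u)=0$ a.e.\ in $Q_1$. By (\ref{stable}), it suffices to show that $u$ has no singular point.

The set $Z=\{z\in\Reg:u(z)\in\partial K\}$ contains a point at time $0$. By Lemma \ref{dual} it satisfies the hypothesis of Lemma \ref{singular}(ii), so $Z=\Reg$. Since the slices $\Reg_t$ are connected, $P(x,t)$ is a single nonempty set $P(t)$ for all $x\in\Reg_t$.

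Suppose that $z_0=(x_0,t_0)$ is singular. Choose $p_0\in P(t_0)$, and apply Lemma \ref{dual} near any regular point at time $t_0$. For $t<t_0$ close to $t_0$ we obtain $p\in P(t)$ with $|p-p_0|\le C_0(t_0-t)$. Since $p\cdot u=1$ on the whole slice $\Reg_t$,
\[
|1-p_0\cdot u(x,t)|\le\Lambda C_0(t_0-t)\quad\text{for all }x\in\Reg_t .
\]
Let $w$ be a limit of the maps $u_{z_0,r}$ as $r\to0$. It solves the same frozen system and takes values in $K\cap\{p_0\cdot y=1\}$. Because $z_0$ is singular, $\E(w;0,\rho)\ge\eps_0$ for all $\rho>0$.

The set $K\cap\{p_0\cdot y=1\}$ is a convex subset of $\partial K$. By (\ref{face}) it lies in a line, so $w=y_0+se$ for a unit vector $e$ and a bounded scalar function $s$. Then $s_t=\mu(s)Ls$, where $\mu(s)=e\cdot D(y_0+se)e\in[1/\Lambda,\Lambda]$. If $\Phi'=1/\mu$, the function $S=\Phi(s)$ is a bounded weak solution of
\[
S_t=\operatorname{div}\bigl(\mu(s)\,a\nabla S\bigr).
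\]
By the De Giorgi--Nash theorem \cite[Ch.~III]{LSU}, $S$ is H\"older continuous on $Q_1$. So is $w$, and this contradicts $\E(w;0,\rho)\ge\eps_0$.
\end{proof}

We can now replace smallness on average by smallness at one point.

\begin{lem}\label{point}
Assume (\ref{face}). There are $\delta_0,\gamma,C>0$ such that the following hold whenever $z=(x,t)$ is regular, $r\le r_1$ and $\overline{Q_{8r}(z)}\subset\Omega$.

\emph{(i)} If $\delta(u(z))\le\delta_0$, then $\|u_{z,r}\|_{C^{2+\beta}(Q_4)}\le N$.

\emph{(ii)} The mean of $\delta(u)^\gamma$ over $B_r(x)\times(t-r^2,t-r^2/2)$ is at most $C\delta(u(z))^\gamma$.
\end{lem}

\begin{proof}
Let $m(\rho)$ be the mean of $\delta(u)$ over $Q_\rho(z)$, and suppose that $\delta(u(z))\le\delta_0<\eta$. By continuity at $z$, $m(\rho)\le\eta$ for all small $\rho$.

Suppose that $m(\rho)\le\eta$ for some $\rho\le r$. By Theorem \ref{key} and Lemma \ref{visc}, $\delta(u_{z,\rho})$ satisfies (\ref{scalar}) in $Q_4$ with a fixed $\Gamma$. Apply Theorem \ref{KS} with $S^-=\overline{B_2}\times[-4,-2\eta]$ and $S^+=\{0\}$. The rest of $Q_2$ makes up a fraction $\eta/2$ of its volume, and $\delta\le\delta^\gamma\le1$. Therefore
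\[
m(2\rho)\le C\delta_0^\gamma+\eta/2.
\]
Fix $\delta_0$ so that the right side is at most $\eta$. Induction starting from $\rho=2^{-j}r$, with $j$ large, gives $m(r)\le\eta$. Theorem \ref{key} now gives (i), and Theorem \ref{KS} gives (ii). If $\delta(u(z))>\delta_0$, then (ii) holds because $\delta\le1$.
\end{proof}

\begin{proof}[Proof of (\ref{harnack}) and (\ref{collar})]
Almost every point is regular, so (\ref{collar}) follows from Lemma \ref{point}(i) with a fixed $r$.

For (\ref{harnack}), choose $\Omega'=X'\times(t_*,T]$ containing $A^\pm$, with $X'\Subset X$ open and connected and $t_*>0$. Fix a small $r$. Let $H(z,z')$ be the indicator function of the pairs in $\Omega'\times\Omega'$ with $|x-x'|<r$ and $r^2/2<t-t'<r^2$, and let $H_m$ be its $m$-th iterated kernel. Iterating Lemma \ref{point}(ii) gives
\[
\delta(u(z))^\gamma\ge c^m\int_{\Omega'}H_m(z,z')\,\delta(u(z'))^\gamma\,dz'\quad\text{for a.e. }z\in\Omega'.
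\]
If $r$ is small enough, every pair in $A^+\times A^-$ is joined by a chain of at most $2T/r^2$ steps, on each of which $H=1$. So $\sum_{m\le2T/r^2}H_m$ is positive on this compact set. It is lower semicontinuous, hence bounded below there, and (\ref{harnack}) follows.
\end{proof}

\section{Proof of (\ref{regularity})}

Choose $r_*\le r_0$ such that $\overline{Q_{r_*}(z)}\subset\Omega$ for all $z$ in a compact relative neighborhood $A'$ of $A$. By Lemma \ref{small}, it suffices to find $\rho>0$ such that, for every solution and every $z\in A'$, we have $\E(u;z,r)<\eps_0$ for some $r\in[\rho,r_*]$.

If there is no such $\rho$, there are $u_j,z_j$ with $\E(u_j;z_j,r)\ge\eps_0$ for $j^{-2}\le r\le r_*$. Rescale about $z_j$ by the factor $1/j$ and pass to a limit. We obtain a solution $w:\R^n\times(-\infty,0]\to K$ of a frozen system, with
\begin{equation}\label{allscales}
\E(w;0,r)\ge\eps_0\quad\text{for all }r>0.
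\end{equation}
The lower-order terms have disappeared, so every $K_s$ with $s>0$ is compatible with this system. Let $s$ be the least parameter for which $w\in K_s$ almost everywhere. It exists by continuity of the family, and it is positive by (\ref{allscales}). We apply Section 2 to $K_s$, taking the gauge about one of its interior points.

Suppose that $\delta(w(z_1))\le\delta_0$ at some regular point $z_1=(x_1,t_1)$. The maps $w_{z_1,R}$ solve the same system for all $R$, and the origin is regular for each of them. By Lemma \ref{point}(i), $R|\nabla w|+R^2|w_t|\le C$ on $Q_{r_1R}(z_1)$. Letting $R\to\infty$ shows that $w$ is constant for $t\le t_1$. Since $w$ is bounded, $\E(w;0,r)\to0$ as $r\to\infty$, contrary to (\ref{allscales}).

Thus $w$ stays at a distance at least $c>0$ from $\partial K_s$. Comparing support functions, we see that $w\in K_{s'}$ whenever the Hausdorff distance from $K_{s'}$ to $K_s$ is less than $c$. This contradicts the choice of $s$ and proves (\ref{regularity}).

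We turn to the assertion about global existence. By the linear Schauder theory and the contraction principle, the Cauchy problem has a smooth solution with values near $K$, for a time that depends only on the $C^{2+\beta}(\R^n)$ norm of the data.

This solution remains in $K$. Otherwise, put $\Psi=\eps e^{bt}(1+|x|^2)$. For any $b>0$ and all small $\eps$ there is a first point $z$ at which $g(u)-1=\Psi$. Take $p,v$ from Lemma \ref{normal} for $y=u(z)$. Then $|u(z)-v|\le C\Psi(z)$, and $p\cdot u-1\le\Psi$ up to the time of $z$, with equality at $z$. Hence, at $z$,
\[
b\Psi\le p\cdot u_t\le\mu L\Psi+\sum_i\lambda_i\Psi_{x_i}+C\Psi\le C'\Psi.
\]
Here $C'$ depends on the solution but not on $b$ or $\eps$, so this is impossible for $b>C'$.

Now apply (\ref{regularity}) on the translates of one cylinder. It bounds the $C^{2+\beta}(\R^n)$ norm up to any finite time, so the solution continues for all $t>0$. \qed

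\section{Proof of (\ref{ex0}) and (\ref{ex1})}

We first construct a singular solution with two components, and then place it in a face of $K$. We identify $\R^2$ with $\mathbb C$; a dot still denotes the real inner product. The spiraling self-similar form used below appears, for equations in divergence form, in Mooney \cite{Mo}.

\begin{lem}\label{spiral}
Let $n\ge3$. There are $\omega,c_0>0$, smooth maps $c,b:\mathbb C\to\mathbb C$ with $\operatorname{Re}c>0$ and with $c-1$ and $b$ compactly supported, and a bounded smooth map $v:\R^n\times(-\infty,0)\to\mathbb C$ such that
\[
v_t=c(v)\Delta v,\qquad b(v)\cdot\Delta v\ge\frac{c_0}{|x|^2-t},\qquad v(0,t)=(-t)^{i\omega}.
\]
All derivatives of $v$ are bounded for $t$ in compact subsets of $(-\infty,0)$.
\end{lem}

\begin{proof}
For $s\ge0$ and a small $\eps>0$, put
\[
\tau=\frac s{1+s},\qquad R=1-\frac\tau2+\eps s,\qquad\vartheta=\frac{3\pi\tau}4,\qquad q=Re^{i\vartheta},\qquad f=1-\frac1q.
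\]
The function $\tilde q=(1-\tau)q$ is smooth and nonvanishing for $\tau\in[0,1]$, and equals $1$ at $\tau=0$. With primes denoting $d/ds$, we have
\[
f=1-\frac{1-\tau}{\tilde q},\qquad\frac{q'}q=(1-\tau)^2\frac{\tilde q_\tau}{\tilde q}+1-\tau,\qquad\frac{1-q}s=\frac{1-\tau-\tilde q}\tau.
\]
These are all smooth functions of $\tau\in[0,1]$, and $f(0)=0$. Define
\[
v(x,t)=(-t)^{i\omega}\exp\Bigl(i\omega\int_0^s\frac{f(\sigma)}\sigma\,d\sigma\Bigr),\qquad s=\frac{|x|^2}{-t}.
\]
Differentiation gives
\[
v_t=\frac{-i\omega v}{(-t)q}=\frac{-i\omega v}{(|x|^2-t)\tilde q},\qquad
\Delta v=\frac{i\omega v}{-t}\Bigl(4f'+2(n-2+2i\omega f)\frac fs\Bigr).
\]
Therefore $\Delta v=m_\omega v_t$, where
\[
m_\omega=-4\frac{q'}q+2(n-2+2i\omega f)\frac{1-q}s
\]
is a smooth function of $\tau\in[0,1]$.

We claim that $\operatorname{Re}m_\omega$ has a positive lower bound for suitable $\eps$ and $\omega$. We have
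\[
\operatorname{Re}m_0=-\frac{4R'}R+2(n-2)\frac{1-R\cos\vartheta}s.
\]
If $\eps=0$, this is positive for $0\le s\le8$, since $R'<0$ and $R\le1$. Fix $\eps>0$ so small that it remains positive there. For $s\ge8$ we have $\cos\vartheta\le-\frac12$ and $sR'\le\eps s\le R-\frac12$. Since $n\ge3$,
\[
\frac s2\operatorname{Re}m_0\ge\frac R2+\frac1R-1\ge\frac R4\ge\frac{\eps s}4.
\]
As $m_\omega-m_0=O(\omega)$ uniformly, the claim holds for small $\omega>0$.

Next, $|v|$ depends only on $\tau$, and
\[
\frac d{d\tau}\log|v|=-\frac{\omega\sin\vartheta}{\tau|\tilde q|}
\]
is smooth and strictly negative on $[0,1]$. So $v$ takes values in a closed annulus, on which $\tau$ is a smooth function of $|v|$. On this annulus put $c(v)=1/m_\omega$ and $b(v)=-i\omega m_\omega v/\tilde q$. Then $v_t=c(v)\Delta v$ and $\Delta v=b(v)/(|x|^2-t)$, and $b$ does not vanish. Extend $c$ and $b$ to $\mathbb C$ with a partition of unity, using the convexity of the right half-plane. The bounds on derivatives follow from the formula for $v_t$ and from $\nabla v=2i\omega v(f/\tau)\,x/(|x|^2-t)$.
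\end{proof}

\begin{proof}[Proof of (\ref{ex0}) and (\ref{ex1})]
Let $y_0$ be the center of the disc in $\partial K$, and let $e_1,e_2$ be orthonormal vectors parallel to the disc. After shrinking the disc, we may assume that $g$ is smooth near its closure. The plane of the disc lies in a supporting hyperplane, so it misses $0$. Thus the span of $e_1,e_2,y_0$ contains a unit vector $e_3\perp e_1,e_2$ with $h=y_0\cdot e_3>0$. On the cone over the open disc, $g(y)=y\cdot e_3/h$, and hence $\partial_1g=\partial_2g=0$.

Write $y-y_0=y'+y''$, with $y'\in\operatorname{span}(e_1,e_2)=\mathbb C$ and $y''$ orthogonal to this plane. Replace $v,c,b$ by $\lambda v$, $c(\cdot/\lambda)$, $b(\cdot/\lambda)/\lambda$, with $\lambda>0$ so small that the supports of $c-1$ and $b$, translated by $y_0$, lie in the open disc. Regard $c$ as a real $2\times2$ matrix; it is uniformly positive definite. Put $Y_i(y)=e_i-y\,\partial_ig(y)/g(y)$, and for $j=0,1$ define
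\[
D_j(y)=I+\chi(y'')\Bigl(\sum_{i,l=1}^2(c(y')-I)_{il}\,Y_i(y)e_l^T+jh\,(1-g(y))\,e_3\,b(y')^T\Bigr).
\]
Here $0\le\chi\le1$ is a smooth cutoff equal to $1$ near $0$. Since $D_j=(1-\chi)I+\chi\,(c\oplus I)+O(\chi|y''|)$, these matrices are smooth and uniformly positive definite if the support of $\chi$ is small.

By Euler's identity, $\nabla g\cdot Y_i=0$. So $\nabla g^TD_0=\nabla g^T$ wherever $D_0\ne I$, and every $sK$ is compatible with $D_0$. Since $D_1=D_0$ on $\partial K$, the set $K$ is compatible with $D_1$.

For a small $\eta>0$, let $w^j$ be the bounded solution of
\[
w_t=\Delta w-j\,(b(v)\cdot\Delta v)\,w\quad\text{in }\R^n\times(-1,0),\qquad w(\cdot,-1)=\eta.
\]
Then $0<w^j\le\eta$. Put $u^j=y_0+v-hw^je_3$. If $\eta$ is small, $u^j$ takes values in the cone over the open disc, at points where $\chi=1$. There $Y_i=e_i$ and $1-g(u^j)=w^j>0$. Substitution shows that $u^j_t=D_j(u^j)\Delta u^j$.

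Since $v(0,t)$ has no limit as $t\uparrow0$, we have (\ref{ex0}). For (\ref{ex1}), choose $\sigma\in(0,1)$ with $(2n+1)\sigma\le c_0$, and put $W=\eta(|x|^2-t)^\sigma$. Then $W(\cdot,-1)\ge\eta$ and
\[
W_t-\Delta W\ge-\frac{(2n+1)\sigma}{|x|^2-t}\,W\ge-(b(v)\cdot\Delta v)\,W.
\]
By comparison, $\delta(u^1)=w^1\le\eta(|x|^2-t)^\sigma$. Since $\delta(u^1(\cdot,-1))=\eta$, this proves (\ref{ex1}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCS} K.~Chueh, C.~Conley and J.~Smoller, \emph{Positively invariant regions for systems of nonlinear diffusion equations}, Indiana Univ. Math. J. 26 (1977), 373--392.

\bibitem{Ev} L.~C.~Evans, \emph{A strong maximum principle for parabolic systems in a convex set with arbitrary boundary}, Proc. Amer. Math. Soc. 138 (2010); arXiv:0911.4526.

\bibitem{FP} J.~F\"oldes and P.~Pol\'a\v{c}ik, \emph{On cooperative parabolic systems: Harnack inequalities and asymptotic symmetry}, Discrete Contin. Dyn. Syst. 25 (2009), 133--157.

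\bibitem{GG} M.~Giaquinta and E.~Giusti, \emph{Partial regularity for the solutions to nonlinear parabolic systems}, Ann. Mat. Pura Appl. 97 (1973), 253--266.

\bibitem{GS} M.~Giaquinta and M.~Struwe, \emph{On the partial regularity of weak solutions of nonlinear parabolic systems}, Math. Z. 179 (1982), 437--451.

\bibitem{Ha} R.~Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986), 153--179.

\bibitem{KST} S.~Koike, A.~\'Swi\c{e}ch and S.~Tateyama, \emph{Weak Harnack inequality for fully nonlinear uniformly parabolic equations with unbounded ingredients and applications}, arXiv:1811.07510.

\bibitem{KM} G.~Kresin and V.~Maz'ya, \emph{Criteria for invariance of convex bodies for linear parabolic systems}, arXiv:1402.5552.

\bibitem{LSU} O.~Ladyzhenskaya, V.~Solonnikov and N.~Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

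\bibitem{LN} D.~Le and T.~Nguyen, \emph{Everywhere regularity of solutions to a class of strongly coupled degenerate parabolic systems}, Comm. Partial Differential Equations 31 (2006), 307--324.

\bibitem{Mo} C.~Mooney, \emph{Singularities of complex-valued solutions to linear parabolic equations}, arXiv:1805.02419.

\bibitem{Sc} W.~Schlag, \emph{Schauder and $L^p$ estimates for parabolic systems via Campanato spaces}, Comm. Partial Differential Equations 21 (1996), 1141--1175.

\bibitem{SJ} J.~Star\'a and O.~John, \emph{Some (new) counterexamples of parabolic systems}, Comment. Math. Univ. Carolin. 36 (1995), 503--510.

\bibitem{Tr} M.~Trokhimtchouk, \emph{Everywhere regularity of certain nonlinear diffusion systems}, Calc. Var. Partial Differential Equations 37 (2010), 407--422.

\bibitem{LW} L.~Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: I}, Comm. Pure Appl. Math. 45 (1992), 27--76.

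\bibitem{XW} X.~Wang, \emph{A remark on strong maximum principle for parabolic and elliptic systems}, Proc. Amer. Math. Soc. 109 (1990), 343--348.

\bibitem{We} H.~Weinberger, \emph{Invariant sets for weakly coupled parabolic and elliptic systems}, Rend. Mat. (6) 8 (1975), 295--310.

\bibitem{Wi} M.~Wiegner, \emph{Global solutions to a class of strongly coupled parabolic systems}, Math. Ann. 292 (1992), 711--727.

\end{thebibliography}

\end{document}
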